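\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\ch}{\mathbf{1}}
\newcommand{\al}{\alpha}
\newcommand{\del}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Iso}{\operatorname{Iso}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}

\begin{document}

\title[On Glasner's counterexample]
{On Glasner's counterexample to a question of Kazhdan and Yom Din}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glasner proved that the free group $F_2$ acts by linear isometries on a separable
Banach space not containing $\ell_1$, in such a way that the dual space has a
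uniformly almost fixed unit vector but no nonzero fixed vector.
We give a short elementary proof, with an explicit norm.
An appendix simplifies Monod's counterexample for the space $\Bcal(H)$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The following question of Kazhdan and Yom Din is recorded in \cite{Gl}.

\begin{question}\label{q}
Suppose that a discrete group $G$ acts by linear isometries on a Banach space $V$,
and that no element of $G$ moves the unit vector $\xi\in V^*$ by more than $\del/10$.
Must some $G$-fixed vector of $V^*$ lie within distance $\del$ of $\xi$?
\end{question}

The main theorem of \cite{Gl} (Theorem 4.13 there) says that the answer is negative for
$G=F_2$, even when $V$ is separable and \emph{Rosenthal}, that is, contains no isomorphic
copy of $\ell_1$. Moreover, the vector $\xi$ comes from a representation of a minimal strongly
proximal system. Positive answers for other classes of spaces can be found in
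\cite{Gl} and \cite{Ra}.

An easy example shows where the difficulty of this theorem lies.

\begin{exa}\label{exa}
Let $X$ be a compact $G$-space with no invariant probability measure, and give $C(X)$
the equivalent invariant norm
$$
\|f\|=\max\Big\{\max_x|f(x)|,\ \del^{-1}\max_{x,y}|f(x)-f(y)|\Big\}.
$$
The point evaluations form an invariant set of unit vectors of diameter at most $\del$.
The only fixed functional is $0$, since the total variation of an invariant signed measure
is invariant. However, when $X$ is a Cantor set this space contains $\ell_1$.
\end{exa}

So the real task is to exclude $\ell_1$. In \cite{Gl} the space is built by
Davis--Figiel--Johnson--Pe\l czy\'nski interpolation \cite{DFJP}. It is Rosenthal by the
tameness of the boundary action of $F_2$ and the representation theorem of Glasner and
Megrelishvili \cite{GM}. Its fixed functionals are then determined with the help of a density
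lemma for the dual of the interpolation space.
The recent book \cite[Section 9.1]{Me-book} also uses a general representation theorem to
obtain a fixed point free action on a weak$^*$ compact convex set in the dual of a Rosenthal space.

Here we simply continue the formula of Example \ref{exa}. Besides a single increment
$f(x)-f(y)$ we allow sums of $n$ increments, taken along edge-disjoint geodesics of the Cayley
tree, with weight $1/\sqrt n$. Because $\sqrt n\to\infty$, we can work inside a space
$C_0(K)$, where bounded pointwise convergence implies weak convergence.
Because $\sqrt n=o(n)$, bounded sequences have pointwise convergent subsequences.
These two facts exclude $\ell_1$, and the first also disposes of the fixed functionals.
We use nothing deeper than the Hahn--Banach, Riesz representation and dominated convergence
theorems. In particular, tameness, interpolation and Rosenthal's $\ell_1$ theorem play no part.

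The space is defined in Section \ref{sec-space}, the two facts are proved in Section
\ref{sec-seq}, and Glasner's theorem is deduced in Section \ref{sec-CE} (Theorem \ref{thm-main}).
The appendix, which is independent of the rest, treats $\Bcal(H)$.

Several ideas are borrowed. Norms defined by disjoint segments or increments go back to the
James tree and function spaces \cite{Ja,LS}; see \cite{AMP} for a topological proof that a
large class of such spaces is Rosenthal. Our norm is a tree version of Chanturiya's modulus of
variation \cite{Cha}. Lemma \ref{lem-helly} is the corresponding form of Helly's selection
theorem, which on an interval is due to Chistyakov \cite{Chi}. Helly type theorems on treelike
spaces, and their relation to tameness, appear in \cite{GM-tree,Me-BV}.
The diagonal embedding in a sum of spaces is in the spirit of \cite{DFJP}, and the idea of
contracting a fixed functional to a point evaluation is taken from \cite{Gl}.

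\section{A space of functions on the boundary of $F_2$}\label{sec-space}

Fix $0<\del<1$. Scalars are real, and $G=F_2$ is free on $a,b$.
Let $\Om$ be the compact metrizable space of infinite reduced words in $a^{\pm1},b^{\pm1}$,
on which $G$ acts minimally by left multiplication.

For a nonempty finite reduced word $w$, the \emph{cylinder} $[w]$ consists of the words that
begin with $w$. The cylinders form a countable base of clopen sets, and any two of them are
nested or disjoint. For a letter $s$ we have $s[w]=[sw]$ if $w\ne s^{-1}$, while
$s[s^{-1}]=\Om\setminus[s]$. Hence $G$ permutes the family consisting of the cylinders and their
complements.

Put $K_0=\Om$. For $n\ge1$ let $K_n$ be the set of all $(x_1,y_1,\dots,x_n,y_n)\in\Om^{2n}$
such that no cylinder separates more than one of the pairs $(x_i,y_i)$:
\begin{equation}\label{eq-K}
\sum_{i=1}^n|\ch_C(x_i)-\ch_C(y_i)|\le1\qquad\text{for every cylinder }C.
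\end{equation}
This is a closed condition, and the sum does not change when $C$ is replaced by its complement.
Thus $K_n$ is compact and invariant under the diagonal action of $G$. Note that $K_1=\Om^2$.

Let $K$ be the topological disjoint union of $K_0,K_1,\dots$. The separable Banach space
$C_0(K)$ consists of the continuous functions $F$ on $K$ with $\max_{K_n}|F|\to0$.

\begin{defn}
Extend each $f\in C(\Om)$ to a continuous function $\hat f$ on $K$ by setting $\hat f=f$ on $K_0$ and
\begin{equation}\label{eq-hat}
\hat f(x_1,y_1,\dots,x_n,y_n)=\frac1{\del\sqrt n}\sum_{i=1}^n\big(f(x_i)-f(y_i)\big)
\end{equation}
on $K_n$, $n\ge1$. Let
$$
E=\{f\in C(\Om):\hat f\in C_0(K)\},\qquad \|f\|=\sup_K|\hat f|.
$$
\end{defn}

\begin{claim}\label{claim}
$E$ is a separable Banach space, and $f\mapsto f\circ g$ is a linear isometry of $E$ onto
itself for each $g\in G$. The space $E$ contains the indicator of every clopen set, and $\|\ch\|=1$.
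\end{claim}

\begin{proof}
The map $f\mapsto\hat f$ is an isometry of $E$ onto the closed subspace of $C_0(K)$ defined by
the linear relations \eqref{eq-hat}. The assertion about $g$ holds because
$\widehat{f\circ g}=\hat f\circ g$ and $gK_n=K_n$.
For a cylinder $C$ and $n\ge1$, \eqref{eq-K} gives $|\widehat{\ch_C}|\le1/(\del\sqrt n)$ on
$K_n$, so $\ch_C\in E$. Every clopen set is a finite disjoint union of cylinders.
Finally, $\hat\ch$ equals $1$ on $K_0$ and $0$ elsewhere.
\end{proof}

\section{Two lemmas on bounded sequences}\label{sec-seq}

\begin{lem}\label{lem-weak}
A bounded sequence $(f_k)$ in $E$ which converges pointwise on $\Om$ is weakly Cauchy.
If its pointwise limit $f$ belongs to $E$, then $f_k\to f$ weakly.
\end{lem}

\begin{proof}
By the Hahn--Banach and Riesz theorems, every element of $E^*$ has the form
$v\mapsto\int_K\hat v\,d\mu$ for a finite signed measure $\mu$ on $K$.
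The functions $\hat f_k$ are uniformly bounded, and by \eqref{eq-hat} they converge pointwise
on $K$ (to $\hat f$, when $f\in E$). Apply dominated convergence.
\end{proof}

\begin{lem}\label{lem-helly}
Every bounded sequence $(f_k)$ in $E$ has a subsequence which converges pointwise on $\Om$.
\end{lem}

\begin{proof}
Assume that $\|f_k\|\le1$. After passing to a diagonal subsequence, the limits
$$
M(C)=\lim_k\max_C f_k,\qquad m(C)=\lim_k\min_C f_k
$$
exist for every cylinder $C$. Put $r(z)=\limsup_k f_k(z)-\liminf_k f_k(z)$.

Given distinct points $z_1,\dots,z_n\in\Om$, choose pairwise disjoint cylinders $C_i\ni z_i$.
A cylinder which separates two points of $C_i$ is contained in $C_i$. Hence
$C_1^2\times\dots\times C_n^2\subset K_n$, and
$$
\sum_{i=1}^n\Big(\max_{C_i}f_k-\min_{C_i}f_k\Big)\le\del\sqrt n\qquad\text{for all }k.
$$
Letting $k\to\infty$ we get
$$
\sum_{i=1}^n r(z_i)\le\sum_{i=1}^n\big(M(C_i)-m(C_i)\big)\le\del\sqrt n .
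$$
So for each $\ep>0$ at most $\del^2/\ep^2$ points satisfy $r(z)\ge\ep$.
Thus $(f_k)$ converges outside a countable set, and a second diagonal subsequence converges
everywhere.
\end{proof}

\begin{cor}\label{cor}
$E$ is a Rosenthal space.
\end{cor}

\begin{proof}
By the two lemmas every bounded sequence in $E$ has a weakly Cauchy subsequence.
The unit vector basis of $\ell_1$ has none, since along any subsequence a suitable element of
$\ell_\infty$ takes the values $\pm1$ alternately.
\end{proof}

\section{The counterexample}\label{sec-CE}

\begin{defn}
A \emph{representation} of a compact $G$-space $X$ on a Banach space $V$ consists of a
co-homomorphism $h$ from $G$ to the group $\Iso(V)$ of surjective linear isometries, and a bounded
weak$^*$ continuous map $\al\colon X\to V^*$ which is equivariant for the dual action
$(g\beta)(v)=\beta(h(g)v)$. It is \emph{faithful} if $\al$ is a topological embedding.
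\end{defn}

The systems used in \cite{Gl} (see Example 2.6 there) are $\Om$ and the subshifts obtained by
coding $\Om$ with a nontrivial clopen partition. The following statement covers all of them.

\begin{thm}[Glasner]\label{thm-main}
Let $G=F_2$, and let $X$ be $\Om$ or any zero-dimensional factor of $\Om$ with more than one point.
For every $0<\del<1$ there is a faithful representation
$$
h\colon G\to\Iso(V),\qquad\al\colon X\to V^*
$$
on a separable Rosenthal Banach space $V$, with the following properties.
\begin{enumerate}
\item No nonzero element of $V^*$ is fixed by $G$.
\item Every $\xi\in\al(X)$ satisfies $\|\xi\|=1$ and $\|g\xi-\xi\|\le\del$ for all $g\in G$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\phi\colon\Om\to X$ be the factor map, and let $V$ be the closed invariant subspace of $E$
formed by the functions which are constant on the fibers of $\phi$. (For $X=\Om$ we have $V=E$.)
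By Claim \ref{claim} and Corollary \ref{cor}, $V$ is separable and Rosenthal. The formulas
$$
h(g)f=f\circ g,\qquad\al(\phi(x))(f)=f(x)
$$
define a representation. It is faithful because $X$ is compact, its clopen subsets separate
points, and the indicators of their preimages lie in $V$.

(1) Let $g_k=a^kba^k$ and $z=aaa\cdots$. We claim that $g_kx\to z$ for \emph{every} $x\in\Om$.
If $x=a^{-1}a^{-1}\cdots$, then $a^kx=x$; otherwise $a^kx$ begins with $a$ for all large $k$.
In both cases $g_kx$ begins with $a^kb$ for all large $k$, which proves the claim.

Hence, for $f\in V$, the bounded sequence $f\circ g_k$ converges pointwise to $f(z)\ch$.
By Lemma \ref{lem-weak} it converges weakly. If $\beta\in V^*$ is fixed by $G$, then
$$
\beta(f)=\lim_k\beta(f\circ g_k)=f(z)\beta(\ch),
$$
that is, $\beta=\beta(\ch)\,\al(\phi(z))$. But $\al(\phi(z))$ is not fixed, because $\al$ is
injective and the nontrivial minimal system $X$ has no fixed point. So $\beta=0$.

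(2) The parts $K_0$ and $K_1$ of $K$ give
$$
|f(x)|\le\|f\|,\qquad|f(x)-f(y)|\le\del\|f\|\qquad(f\in V,\ x,y\in\Om).
$$
As $\|\ch\|=1$, the invariant set $\al(X)$ consists of unit vectors and has diameter at most $\del$.
\end{proof}

Applied with $\del/10$ in place of $\del$, the theorem answers Question \ref{q} in the negative.

\begin{rmk}
As in \cite[Remark 4.15]{Gl}, one space can serve for all $\del$. Take the $c_0$-sum of the
spaces obtained for $\del=1/2,1/3,\dots$. Its dual is the $\ell_1$-sum of their duals, so it has
no nonzero fixed vector and has unit vectors with orbits of arbitrarily small diameter.
Every bounded sequence in the $c_0$-sum has a subsequence which is weakly Cauchy in each
coordinate, hence weakly Cauchy. So the sum is again separable and Rosenthal.
\end{rmk}

\begin{rmk}
Glasner states his theorem for $F_2$, and mentions that his method applies also to other groups
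with a suitable tame action. Our construction uses the tree, and we make no claim about general
tame systems.
\end{rmk}

\section{Appendix: The case of $\Bcal(H)$}

In his appendix to \cite{Gl}, Monod answered Question \ref{q} negatively for $\Bcal(H)$, the dual
of the trace class. He used a free group of infinite rank and Kesten's computation of the
spectral radius. We keep his idea of shifting a tree toward a root, together with the commutator
estimate, both of which go back to \cite{PS,BF}. In place of Kesten's theorem we compare one row
of a matrix with one column, a device familiar from the theory of uniformly bounded
representations (cf.\ \cite[Chapter 2]{Pi}).

\begin{thm}
There is a unitary representation $\pi$ of $G=F_2$ on a separable Hilbert space $H$ with the
following property. For every $\del>0$ there is $\xi\in\Bcal(H)$ of norm $1$ such that
$\|\pi(g)\xi\pi(g)^{-1}-\xi\|\le\del$ for all $g\in G$, while $\|\xi-\beta\|\ge1/2$ for every
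$\beta\in\Bcal(H)$ commuting with $\pi(G)$.
\end{thm}

\begin{proof}
For $n\ge2$ let $\Gamma_n=\langle s_1,\dots,s_n\mid s_i^2=e\rangle$. Its Cayley graph is the
$n$-regular tree. Let $a$ act on this tree as left multiplication by $s_1$, and $b$ as the group
automorphism permuting the $s_i$ cyclically. Then $b^{i-1}ab^{1-i}$ interchanges the vertices $e$
and $s_i$. Let $\pi$ be the permutation representation on $H=\bigoplus_n\ell_2(\Gamma_n)$.

Fix $n\ge2$ with $2/\sqrt n\le\del$. For $p\in\Gamma_n$ define $T_p$ on $\ell_2(\Gamma_n)$ by
$T_p\ch_p=0$ and $T_p\ch_x=\ch_{x'}$ for $x\ne p$, where $x'$ is the neighbor of $x$ closer to $p$.
Let $T_p=0$ on the other summands. The fibers of $x\mapsto x'$ have at most $n$ points, with
equality over $p$, so $\|T_p\|=\sqrt n$.
The operators $T_p$ and $T_q$ agree on the basis vectors outside the geodesic $[p,q]$, and on
$\ell_2([p,q])$ each is a truncated shift. Hence $\|T_p-T_q\|\le2$.
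Since $\pi(g)T_e\pi(g)^{-1}=T_{ge}$, the norm one operator $\xi=T_e/\sqrt n$ is moved by at most
$2/\sqrt n\le\del$.

Put $u=n^{-1/2}\sum_i\ch_{s_i}$, and consider the functional
$$
L(S)=\langle Su,\ch_e\rangle-\langle S\ch_e,u\rangle,\qquad S\in\Bcal(H).
$$
We have $\|L\|\le2$ and $L(\xi)=1$. If $\beta$ commutes with $\pi(G)$, then interchanging $e$ and
$s_i$ gives $\langle\beta\ch_{s_i},\ch_e\rangle=\langle\beta\ch_e,\ch_{s_i}\rangle$ for each $i$.
So $L(\beta)=0$, and $\|\xi-\beta\|\ge1/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMP}
S. A. Argyros, A. Manoussakis and M. Petrakis,
\emph{Function spaces not containing $\ell_1$},
Israel J. Math. \textbf{135} (2003), 29--81; arXiv:1210.2379.

\bibitem{BF}
M. Bo\.zejko and G. Fendler,
\emph{Herz--Schur multipliers and uniformly bounded representations of discrete groups},
Arch. Math. \textbf{57} (1991), 290--298.

\bibitem{Cha}
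Z. A. Chanturiya,
\emph{The modulus of variation of a function and its application in the theory of Fourier series},
Dokl. Akad. Nauk SSSR \textbf{214} (1974), 63--66.

\bibitem{Chi}
V. V. Chistyakov,
\emph{A selection principle for functions of a real variable},
Atti Sem. Mat. Fis. Univ. Modena Reggio Emilia \textbf{53} (2005), 25--43.

\bibitem{DFJP}
W. J. Davis, T. Figiel, W. B. Johnson and A. Pe\l czy\'nski,
\emph{Factoring weakly compact operators},
J. Funct. Anal. \textbf{17} (1974), 311--327.

\bibitem{Gl}
E. Glasner,
\emph{On a question of Kazhdan and Yom Din}, with an appendix by N. Monod,
Israel J. Math. \textbf{251} (2022). Numbering as in arXiv:2111.07312.

\bibitem{GM}
E. Glasner and M. Megrelishvili,
\emph{Representations of dynamical systems on Banach spaces not containing $\ell_1$},
Trans. Amer. Math. Soc. \textbf{364} (2012), 6395--6424.

\bibitem{GM-tree}
E. Glasner and M. Megrelishvili,
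\emph{Group actions on treelike compact spaces}, arXiv:1806.09876.

\bibitem{Ja}
R. C. James,
\emph{A separable somewhat reflexive Banach space with nonseparable dual},
Bull. Amer. Math. Soc. \textbf{80} (1974), 738--743.

\bibitem{LS}
J. Lindenstrauss and C. Stegall,
\emph{Examples of separable spaces which do not contain $\ell_1$ and whose duals are non-separable},
Studia Math. \textbf{54} (1975), 81--105.

\bibitem{Me-BV}
M. Megrelishvili,
\emph{Median pretrees and functions of bounded variation}, arXiv:1912.11452.

\bibitem{Me-book}
M. Megrelishvili,
\emph{Topological group actions and Banach representations},
book draft, December 2026, arXiv:2612.48855.

\bibitem{Pi}
G. Pisier,
\emph{Similarity problems and completely bounded maps}, 2nd ed.,
Lecture Notes in Math. \textbf{1618}, Springer, Berlin, 2001.

\bibitem{PS}
T. Pytlik and R. Szwarc,
\emph{An analytic family of uniformly bounded representations of free groups},
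Acta Math. \textbf{157} (1986), 287--309.

\bibitem{Ra}
T. Raunig,
\emph{Almost-invariant elements of group actions on $\operatorname{Lip}_0$ spaces},
arXiv:2506.06770.

\end{thebibliography}

\end{document}
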